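\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optical curvature, caustics and the exact number of images in the NUT metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The deflection angle of a light ray in the NUT metric is known to be an area integral over the Gaussian curvature of an optical metric, provided that the ray does not intersect itself. We extend this formula to any number of turns and to finite distances, and we prove two estimates for the curvature that control the first and second derivatives of the deflection angle. From them we obtain the complete caustic structure of a NUT black hole without any approximation. For each number of turns there is exactly one fold caustic, and a point source has two images with this number of turns on one side of it and none on the other. The caustics accumulate where the angle between source and observer is twice the opening angle of the cone that contains a circular light ray. A source at a smaller angle has infinitely many images. A source at a larger angle has only finitely many, and sources in a neighbourhood of the point behind the black hole have none.
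\end{abstract}

\section{Introduction}\label{sec:intro}

The vacuum solution of Newman, Unti and Tamburino (NUT) \cite{NUT} describes a black hole that carries a gravitomagnetic charge $l$ in addition to its mass $m$. Light rays respond to this charge in a characteristic way. As shown by Zimmerman and Shahir \cite{ZS}, each of them lies on a coordinate cone whose opening angle depends on the impact parameter. This makes lensing a natural means of distinguishing a NUT black hole from a Schwarzschild black hole.

In the weak-field regime the lensing features were worked out by Nouri-Zonoz and Lynden-Bell \cite{NL,LN}. From their lens equation Rahvar and Nouri-Zonoz \cite{RN} found that the two weak-field images exist only if the source is not too close to the optical axis. Halla and Perlick \cite{HP} carried the Gauss-Bonnet method of Gibbons and Werner \cite{GW} over to the NUT metric. They showed that a light ray is a geodesic of a negatively curved optical metric on its cone and, for rays without self-intersections, that the deflection angle is minus the total curvature outside the ray. From this they read off its sign and its monotonicity. Later they treated the charged case and the strong deflection limit \cite{HPBrill}.

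Less is known about the images formed in the strong field. Wei et al.\ \cite{Wei} studied caustics of the Kerr-NUT metric in a quasi-equatorial strong-deflection approximation, and Willenborg \cite{Will} computed wave-optical images. Frost \cite{Frost1,Frost2} expressed the exact lens map in elliptic functions and plotted it for selected parameters. In \cite{Frost2} the critical curves are described as very likely circular, and it is noted that some of them are difficult to locate from the lens map, for light as well as for massive particles. We are not aware of a determination of all critical curves, or of the number of images.

These are the questions we answer here. The deflection angle of \cite{HP} is measured within a cone, and the cone changes from ray to ray. The actual angle between source and observer therefore oscillates with a varying amplitude, and monotonicity of the deflection angle does not tell us how many extrema it has. The same mechanism produces rainbows and glories in the scattering of a charge by a magnetic monopole, see Schwinger et al.\ \cite{Schwinger}; for the scattering angle of a massive particle in the NUT metric with $m=0$ see Kol, O'Connell and Telem \cite{KOT}. Our main step is to sharpen the negativity of the optical curvature into two quantitative estimates, valid for all $m\ge0$ and $l\ne0$ on both sides of the photon sphere. They imply that there is exactly one maximum per turn.

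Secs.~\ref{sec:NUT}--\ref{sec:optical} collect the known facts on the metric, the light rays and the optical geometry, in a parametrisation that makes the estimates tractable. In Sec.~\ref{sec:GB} we apply the Gauss-Bonnet theorem to rays with any number of turns. The curvature estimates are proved in Sec.~\ref{sec:est} and applied to the deflection angle in Sec.~\ref{sec:defl}. In Sec.~\ref{sec:map} we determine the critical points of the lens map, and Sec.~\ref{sec:images} contains the main result. Our signature is $(-,+,+,+)$ and the speed of light is unity.

\section{The NUT metric}\label{sec:NUT}

With $\Sigma=r^2+l^2$ and $\Delta=r^2-2mr-l^2$ the metric is
\begin{equation}
g=-\frac{\Delta}{\Sigma}\big(dt-2l(\cos\vartheta+C)\,d\varphi\big)^2
+\frac{\Sigma}{\Delta}\,dr^2+\Sigma\,\big(d\vartheta^2+\sin^2\vartheta\,d\varphi^2\big),
\end{equation}
where $C$ is the parameter of Manko and Ruiz \cite{MR}. We assume $m\ge0$ and $l>0$; the sign of $l$ can be reversed by $\varphi\to-\varphi$. We stay in the domain $r>r_h=m+\sqrt{m^2+l^2}$ outside the horizon.

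The metric is singular on one or both halves of the polar axis (the Misner string). The spatial paths of geodesics are independent of $C$ and continue smoothly across the axis \cite{CGG}. We treat the string as transparent, and show in Sec.~\ref{sec:images} that this convention does not affect the image count for almost all sources.

We replace $m/l$ by an angle $a$ and $r$ by an angle $u$, or equivalently $v$:
\begin{equation}
m=l\cot3a,\quad 0<a\le\frac{\pi}{6},\qquad r=l\cot u,\qquad v=a-u .
\end{equation}
Then $\Sigma=l^2/\sin^2u$ and $\Delta/\Sigma=\sin(3a-2u)/\sin3a$. The domain $r>r_h$ corresponds to $0<u<3a/2$, that is, to $-a/2<v<a$. On this domain $\cos3v$ is positive, and so are
\begin{equation}
S=\sin(a+2v),\quad B=2\sin a+\sin(a-2v),\quad G=2S\cos3v+\sin u .
\end{equation}

\section{Lightlike geodesics and their cones}\label{sec:geo}

Let $\mathbf e=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$, and let a dot denote the derivative with respect to an affine parameter. The Killing vector fields give the constants of motion \cite{ZS,HP}
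\begin{equation}
E=\frac{\Delta}{\Sigma}\big(\dot t-2l(\cos\vartheta+C)\dot\varphi\big),\qquad
\mathbf J=\Sigma\,\mathbf e\times\dot{\mathbf e}+2lE\,\mathbf e .
\end{equation}
For a future-directed light ray $E>0$, and the impact parameter $b=\Sigma|\dot{\mathbf e}|/E$ is constant. Rays with $b=0$ are radial. For $b>0$ the vector $\mathbf e$ moves in a fixed sense on a circle of angular radius $\alpha<\pi/2$ about $\mathbf J$, where $\cot\alpha=2l/b$. This is the opening angle of the cone. We put
\begin{equation}
q=\cot^2\alpha=\frac{4l^2}{b^2},\qquad w=\frac{1}{\sin\alpha}=\sqrt{1+q}.
\end{equation}

Let $\psi$ be the arclength travelled by $\mathbf e$ on the unit sphere; it is the angle $\tilde\varphi$ of \cite{HP}. The null condition $\dot r^2=E^2(1-b^2\Delta/\Sigma^2)$ and $\dot\psi=bE/\Sigma$ give the orbit equation
\begin{equation}\label{orbit}
4\Big(\frac{du}{d\psi}\Big)^2=q-Q,\qquad
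Q=\frac{4l^2\Delta}{\Sigma^2}=\frac{4S\sin^2u}{\sin3a}.
\end{equation}
The potential $Q$ vanishes at infinity and at the horizon, and
\begin{equation}\label{dQ}
\frac{dQ}{du}=\frac{8\sin u\,\sin3v}{\sin3a}.
\end{equation}
Its only critical point in our domain is therefore the maximum at $v=0$. This is the photon sphere, $r_{\rm ph}=l\cot a$. For the circular light rays on it, $q$ equals the maximal value $Q_{\rm ph}$, and
\begin{equation}\label{ph}
Q_{\rm ph}=\frac{4\sin^2a}{3-4\sin^2a}\le\frac12,\quad
w_{\rm ph}^2=\frac{3\sin a}{\sin3a}\le\frac32,\quad
\cos\alpha_{\rm ph}=\frac{2\sin a}{\sqrt3}.
\end{equation}
From $Q\sin3a=2\sin(a+2v)+\sin(a-4v)-\sin3a$ one finds
\begin{equation}\label{gap}
Q_{\rm ph}-Q=\frac{4B\sin^2v}{\sin3a}.
\end{equation}

Consider a ray along which $\mathbf e$ travels the total arclength $\psi$. Its circle has Euclidean radius $1/w$, so the ray turns about $\mathbf J$ through the angle $w\psi$. Let $\Theta\in[0,\pi]$ be the angle between the initial and the final $\mathbf e$. Computing the length of the chord between them in two ways gives
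\begin{equation}\label{chord}
\sin\frac{\Theta}{2}=\frac{|\sin x|}{w},\qquad x=\frac{w\psi}{2},
\end{equation}
as in monopole scattering \cite{Schwinger}. We say that the ray is of \emph{order} $n$ if $n\pi<x<(n+1)\pi$, that is, if it completes $n$ turns on its cone.

\section{Optical metric and Gaussian curvature}\label{sec:optical}

The optical metric of \cite{HP} is
\begin{equation}\label{opt}
\bar g=d\sigma^2+R^2d\psi^2,\qquad
R=\frac{\Sigma}{\sqrt\Delta}=\frac{2l}{\sqrt Q},\qquad
d\sigma=\frac{\Sigma}{\Delta}\,dr=-\frac{R^2}{l}\,du .
\end{equation}
Light rays are geodesics of $\bar g$. If $\chi\in(0,\pi)$ is the angle between the ray and the outward radial direction, (\ref{orbit}) is Clairaut's relation $R\sin\chi=b$, or $Q=q\sin^2\chi$.

On a cone, $\psi$ has the period $2\pi\sin\alpha$. We drop this identification and let $\psi$ range over $\mathbb R$. The resulting surface $\mathcal S=(r_h,\infty)\times\mathbb R$ is the universal cover of all the cones at once.

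From (\ref{dQ}) and (\ref{opt}), using $3S\cos3v-\cos(a+2v)\sin3v=G$, we obtain
\begin{equation}\label{K}
\frac{dR}{d\sigma}=\frac{1}{4\sqrt Q}\frac{dQ}{du}=\frac{\sin3v}{\sqrt{S\sin3a}},\qquad
K=-\frac1R\frac{d^2R}{d\sigma^2}=-\frac{G\sin^3u}{l^2\sin^23a}.
\end{equation}
In this form the negativity of the Gaussian curvature $K$, found in \cite{HP}, is manifest. Since $dR/d\sigma\to1$ at infinity, the quantity
\begin{equation}
N=\Big|\frac{dR}{d\sigma}\Big|^{-1}=\Big|\,1+\int_\sigma^\infty KR\,d\sigma\Big|^{-1}
\end{equation}
is determined by the total curvature per unit angle outside a given radius. On either side of the photon sphere we regard $N$ as a function of $Q\in(0,Q_{\rm ph})$. Its derivative is
\begin{equation}\label{N1}
N'=-\frac{KR^2N^3}{2Q}=\frac{G\,(\sin3a)^{3/2}}{8\sqrt S\,\sin u\,|\sin3v|^3}>0 .
\end{equation}

\section{Gauss-Bonnet theorem for any number of turns}\label{sec:GB}

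Take a non-radial ray from a source to an observer, with angles $\chi_S$ and $\chi_O$ at its ends. The coordinate $\psi$ increases strictly along it, so its lift to $\mathcal S$ is a graph over a $\psi$-interval. In particular the lift has no self-intersection. Let $D\subset\mathcal S$ be the region between this graph and $r=\infty$.

Cutting $D$ off at a large radius leaves a topological disc with four corners. The exterior angles are $\pi-\chi_S$, $\chi_O$, $\pi/2$ and $\pi/2$. Three sides are geodesics. The total geodesic curvature of the fourth is $\psi\,dR/d\sigma$, where $\psi$ is the length of the interval, and this tends to $\psi$ as the cut-off is removed. The Gauss-Bonnet theorem therefore gives
\begin{equation}\label{GB}
\delta:=\psi+\chi_O-\chi_S=-\iint_DK\,dA>0,
\end{equation}
where $dA=R\,d\sigma\,d\psi$. For a ray from infinity to infinity, $\chi_S\to\pi$ and $\chi_O\to0$, so $\delta=\psi-\pi$ is the deflection angle of \cite{HP}. On $\mathcal S$ their formula thus holds for any number of turns, with no additional terms. For static and spherically symmetric spacetimes, the finite-distance angle $\delta$ and its extension to rays with loops are due to Ishihara et al.\ \cite{Ish1,Ish2}.

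Combining (\ref{GB}) with (\ref{chord}) yields an exact lens equation for every non-radial ray,
\begin{equation}\label{lens}
\sin\frac\Theta2=\sin\alpha\;\Big|\sin\Big(\frac{\chi_S-\chi_O-\iint_DK\,dA}{2\sin\alpha}\Big)\Big| .
\end{equation}
To count its solutions we need more than the sign of $K$.

\section{Two curvature estimates}\label{sec:est}

We show that, on both sides of the photon sphere,
\begin{equation}\label{est1}
N'\ge\frac{\cos\alpha_{\rm ph}}{2\,(Q_{\rm ph}-Q)^{3/2}}
\end{equation}
and
\begin{equation}\label{est2}
N''\le\frac{2N'}{Q_{\rm ph}-Q}.
\end{equation}
Throughout this section $\tau=\tan^2v<1/3$. We use $\sin3v=(3-\tau)\sin v\cos^2v$ and $\cos3v=(1-3\tau)\cos^3v$.

\subsection*{The lower bound for $N'$}

By (\ref{ph}), (\ref{gap}) and (\ref{N1}), inequality (\ref{est1}) says that
\begin{equation}
h:=\frac{(Q_{\rm ph}-Q)^{3/2}N'}{\sin a}
=\frac{G\,B^{3/2}\sin^3v}{\sqrt S\,\sin a\,\sin u\,\sin^33v}\ge\frac1{\sqrt3}.
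\end{equation}
Put $z=\cot a\tan v$ and $y=2z-\tau$. Then
\begin{align*}
\sin u&=(1-z)\sin a\cos v, & S&=(1+y)\sin a\cos^2v,\\
B&=(3-y)\sin a\cos^2v, & G&=p\,\sin a\cos^5v,
\end{align*}
where
\begin{align*}
p&=2(1-3\tau)(1+y)+(1-z)(1+\tau)^2\\
&=3(1+z)-(6+14z)\tau+(7-z)\tau^2 .
\end{align*}
Hence
\begin{equation}
h=h(z,\tau)=\frac{p\,(3-y)^{3/2}}{(1-z)(3-\tau)^3(1+y)^{1/2}} .
\end{equation}
We consider this function on the set given by $z<1$, $0\le\tau\le z^2/3$ and $1+y>0$. The set contains all values that occur, because $\tau=z^2\tan^2a$. On it $z>-1/2$ and $p>0$. Differentiation at fixed $z$ gives
\begin{equation}\label{dtau}
\frac{\partial\ln h}{\partial\tau}
=\frac{y(y-1)}{(1+y)(3-y)}+\frac{\tau}{3-\tau}
+\frac{-8z+2\tau-30z\tau+14\tau^2-2z\tau^2}{p}.
\end{equation}

Inside the photon sphere we have $z<0$ and $y<0$. All three terms in (\ref{dtau}) are non-negative, so $h(z,\tau)\ge h(z,0)$. Moreover,
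\[
\frac{d}{dz}\ln h(z,0)=\frac{2z\,(2-z+2z^2)}{(1-z^2)(3-2z)(1+2z)}<0 .
\]
It follows that $h(z,\tau)\ge h(0,0)=1/\sqrt3$.

Outside the photon sphere we have $0<z<1$, $0<y<2$ and $\tau\le z/3$. As $(1+y)(3-y)\ge3$, the first term in (\ref{dtau}) is at most $2z/3$. The second is at most $z/8$. In the third the numerator is at most $-8z+2\tau\le-22z/3$, and $p\le3(1+z)\le6$, so this term is at most $-11z/9$. The sum is negative, whence $h(z,\tau)\ge h(z,z^2/3)$.

It therefore suffices to treat $a=\pi/6$. In that case put $c=\cos2u\in(1/2,1)$. Then $Q=2c(1-c)$ and
\[
\xi:=\sqrt{Q_{\rm ph}-Q}=\frac{2c-1}{\sqrt2},\qquad
N=\frac{\sqrt{\cos2u}}{\cos3u}=\frac{F}{\xi},\qquad F=\sqrt{\frac{c}{1+c}} .
\]
The function $F$ is concave in $c$ and hence in $\xi$. Consequently
\[
h=2\xi^3N'=F-\xi\,\frac{dF}{d\xi}\ge F\big|_{\xi=0}=\frac1{\sqrt3},
\]
which completes the proof of (\ref{est1}).

\subsection*{The upper bound for $N''$}

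Inequality (\ref{est2}) says that $(Q_{\rm ph}-Q)^2N'$ is non-increasing in $Q$, or non-decreasing in $|v|$. Define
\[
\rho=\frac{2S\cos3v}{\sin u},\qquad T=\cot u-3\tan3v,\qquad \mu=\cot u\tan v .
\]
We have $T>0$. This is clear for $v\le0$, and for $v>0$ it follows from $3u+3v\le\pi/2$, which gives $\tan3v\le\cot3u<\frac13\cot u$. Thus $d\ln\rho/dv=T+2\cot(a+2v)>0$. Since $\rho=2$ at $v=0$, the difference $\rho-2$ has the sign of $v$.

By (\ref{N1}), $N'$ is a constant multiple of $(1+\rho)S^{-1/2}|\sin3v|^{-3}$. Therefore
\[
\frac{d\ln N'}{dv}=X-9\cot3v,\qquad X=\frac{\rho\,T+(\rho-1)\cot(a+2v)}{1+\rho}.
\]
From (\ref{dQ}), (\ref{gap}) and $B=(3+\mu)\sin u\cos v$ we get
\[
\frac{d\ln(Q_{\rm ph}-Q)}{dv}=\frac{2(3-\tau)}{3+\mu}\cot v .
\]
After multiplication by $\tan v$, the claim becomes
\begin{equation}\label{claim}
X\tan v+\frac{4(3-\tau)}{3+\mu}\ge\frac{9(1-3\tau)}{3-\tau}.
\end{equation}

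Let $v>0$. Then $\rho>2$ and $X\ge2T/3$. With $Y=3(1-\tau^2)/(1-3\tau)\ge3$ one has $T\tan v=3+\mu-Y$, so $3+\mu=\lambda Y$ for some $\lambda>1$. Multiplied by $Y$, the left-hand side of (\ref{claim}) is at least
\[
\frac23Y^2(\lambda-1)+\frac{4(3-\tau)}{\lambda}\ge6\lambda+\frac{32}{3\lambda}-6\ge10 .
\]
Multiplied by $Y$, the right-hand side is $27(1-\tau^2)/(3-\tau)$. This is less than $10$ because $27\tau^2-10\tau+3>0$.

Let $v<0$. Then $3|v|<u<\pi/4$, which implies $\tau\le-\mu\le1/3$. The second term on the left of (\ref{claim}) is thus at least $4$, and the right-hand side is at most $3$. It remains to show that $X\tan|v|\le1$. For $0<\rho<2$ we have $\rho/(1+\rho)\le2/3$ and $(\rho-1)/(1+\rho)\le\rho/6$. Also $\rho\cot(a+2v)\le2/\sin u\le3\cot u$. Hence $X\le\frac23T+\frac12\cot u$, and
\[
X\tan|v|\le\frac76|\mu|+2\tan|v|\tan3|v|\le\frac7{18}+2\tan\frac{\pi}{12}<1 .
\]
This proves (\ref{est2}).

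\section{Derivatives of the deflection angle}\label{sec:defl}

For $0<q<Q_{\rm ph}$ there are two kinds of inextendible rays in our domain, each with exactly one turning point. The outer ones run from infinity to infinity, the inner ones from the horizon to the horizon. By (\ref{orbit}) and (\ref{K}), the total angle swept out is in both cases
\begin{equation}\label{Psi}
\Psi(q)=\int_0^q\frac{N(Q)\,dQ}{\sqrt{Q(q-Q)}}=2\int_0^{\pi/2}N(q\sin^2\chi)\,d\chi ,
\end{equation}
with $N$ taken on the respective side.

We may differentiate under the second integral, because $N$ is a smooth function of $\sqrt Q$ up to $Q=0$. Indeed, at infinity $N$ is smooth in $u$ and $Q$ has a double zero, while at the horizon $Q$ has a simple zero and $N=4\sqrt Q/|dQ/du|$.

Write $\varepsilon=Q_{\rm ph}-q$ and $k^2=q/Q_{\rm ph}$. Integrating the derivative of $\sin\chi\cos\chi\,(1-k^2\sin^2\chi)^{-1/2}$ shows that
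\[
(1-k^2)\int_0^{\pi/2}\frac{\sin^2\chi\,d\chi}{(1-k^2\sin^2\chi)^{3/2}}
=\int_0^{\pi/2}\frac{\cos^2\chi\,d\chi}{(1-k^2\sin^2\chi)^{1/2}}\ge\frac\pi4 .
\]
Together with (\ref{est1}) and $Q_{\rm ph}=\cot^2\alpha_{\rm ph}$, this gives the first of the inequalities
\begin{equation}\label{Psiest}
\frac{d\Psi}{dq}\ge\frac{\pi}{4w_{\rm ph}\,\varepsilon},\qquad
\frac{d^2\Psi}{dq^2}\le\frac2\varepsilon\,\frac{d\Psi}{dq}.
\end{equation}
The second follows from (\ref{est2}), since $Q_{\rm ph}-q\sin^2\chi\ge\varepsilon$ and $\sin^4\chi\le\sin^2\chi$.

For the outer rays, $\delta=\Psi-\pi$ tends to zero as $q\to0$. So the positivity and monotonicity found in \cite{HP} hold for all of these rays, with the explicit bound
\begin{equation}
\delta\ge\frac\pi4\,\sin\alpha_{\rm ph}\,\ln\frac{b^2}{b^2-b_{\rm ph}^2},\qquad b_{\rm ph}=2l\tan\alpha_{\rm ph}.
\end{equation}

Now consider, on either side, a segment that contains the turning point in its interior and ends at two prescribed radii. Its angle $\psi(q)$ is $\Psi(q)$ minus two integrals of $2(q-Q)^{-1/2}$ over fixed $u$-intervals. These integrals are non-increasing and convex in $q$. Removing them can only raise the first derivative and lower the second. Hence
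\begin{equation}\label{psiest}
\psi'\ge\frac{\pi}{4w_{\rm ph}\,\varepsilon},\qquad \psi''\le\frac{2\psi'}{\varepsilon},
\end{equation}
where primes on $\psi$ denote derivatives with respect to $q$.

\section{The lens map and its critical points}\label{sec:map}

We fix an observer at $(r_O,\mathbf e_O)$ and a sphere of sources at $r_S\ne r_O$, with $r_h<r_O<\infty$ and $r_h<r_S\le\infty$. Observer and sources move on $t$-lines, and the sources shine at all times. The \emph{lens map} assigns to each ray from the sphere to the observer its starting point. A ray that meets the sphere twice gives two such segments. The images of a source are its preimages under this map, and the caustic is the set of critical values.

We first show that the rays, up to rotations about $\mathbf e_O$, are labelled smoothly and one-to-one by the variable $x$ of (\ref{chord}). For rays without a turning point, (\ref{orbit}) gives
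\begin{equation}\label{direct}
x=\Big|\int_{u_O}^{u_S}\Big(1-\frac{1+Q}{w^2}\Big)^{-1/2}du\,\Big| .
\end{equation}
Here $q=w^2-1$ can take any value above the maximum of $Q$ on the interval of integration. The integrand is a power series in $w^{-2}$ with positive coefficients, so $dx/dw<0$ and $d^2x/dw^2>0$. For the inverse function this means
\begin{equation}\label{convex}
\frac{dw}{dx}<0,\qquad\frac{d^2w}{dx^2}>0 .
\end{equation}
The radial ray is the limit $w\to\infty$, in which $x\to x_{\min}=|u_O-u_S|<\pi/4$. There are now two cases.

\emph{Case A: $r_{\rm ph}$ lies in the closed interval between $r_O$ and $r_S$.} All rays have $q>Q_{\rm ph}$, and none has a turning point. By (\ref{gap}) the integral (\ref{direct}) diverges as $q\to Q_{\rm ph}$. Thus $x$ ranges over $(x_{\min},\infty)$, and $\alpha$ increases strictly from $0$ towards $\alpha_{\rm ph}$.

\emph{Case B: $r_O$ and $r_S$ lie strictly on the same side of the photon sphere.} Let $u_1$ be the one of $u_O,u_S$ that is nearer to $a$, and $u_2$ the other. Start a solution of $8\,d^2u/d\psi^2=-dQ/du$ at $u_1$, with velocity $\zeta/2$ in the direction of $a$. Then $q=Q(u_1)+\zeta^2$. The direction in which a ray is traversed does not affect $\psi$, so all rays are obtained in this way. Negative $\zeta$ gives the rays (\ref{direct}), and $0<\zeta<\sqrt{Q_{\rm ph}-Q(u_1)}$ gives those with a turning point.

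The solution reaches $u_2$ with non-zero velocity, so the angle $\psi$ at which it does so is smooth in $\zeta$. For small $\zeta>0$ the difference $\psi(\zeta)-\psi(-\zeta)$ is the angle needed to return to $u_1$, which is $8\zeta/|dQ/du|_{u_1}+o(\zeta)$. At $\zeta=0$ we therefore have $dx/d\zeta>0$, $dw/dx=0$ and $d^2w/dx^2>0$. We denote the corresponding value of $x$ by $x_*$.

For $\zeta>0$ we differentiate $x=w\psi/2$, using $q=w^2-1$. With $P=w^3\psi'$ we obtain
\begin{equation}\label{xw}
w\,\frac{dx}{dw}=x+P,\qquad w^2\,\frac{d^2x}{dw^2}=3P+2w^5\psi'' .
\end{equation}
By (\ref{psiest}), $dx/dw>0$, and $x\to\infty$ as $q\to Q_{\rm ph}$. So $x$ again ranges over $(x_{\min},\infty)$. The angle $\alpha$ increases strictly up to $x_*$ and then decreases strictly towards $\alpha_{\rm ph}$.

In both cases $\sin(\Theta/2)=|f(x)|$ with the smooth function $f=\sin x/w(x)$. It satisfies
\begin{equation}\label{sturm}
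w^2\frac{df}{dx}=w\cos x-\frac{dw}{dx}\sin x,\qquad
\frac{d}{dx}\Big(w^2\frac{df}{dx}\Big)=-\Big(w+\frac{d^2w}{dx^2}\Big)\sin x .
\end{equation}
We claim that
\begin{equation}\label{key}
w+\frac{d^2w}{dx^2}>0\qquad\text{wherever}\quad\frac{df}{dx}=0 .
\end{equation}
For rays without a turning point this follows from (\ref{convex}), and we have just seen it at $x_*$. For $x>x_*$ we use $d^2w/dx^2=-(d^2x/dw^2)/(dx/dw)^3$. By (\ref{xw}), the inequality in (\ref{key}) is then equivalent to
\begin{equation}\label{cubic}
(x+P)^3>3P+2w^5\psi'' .
\end{equation}
From (\ref{psiest}), together with $\varepsilon\le1/2$, $w\ge1$ and $w_{\rm ph}^2\le3/2$, we get
\begin{equation}
P\ge\frac{\pi}{\sqrt6}>\frac54,\qquad
2w^5\psi''\le\frac{4w^5\psi'}{\varepsilon}\le\frac{16\,w_{\rm ph}}{\pi}\,w^5\psi'^{\,2}<\frac{25}{4}P^2 .
\end{equation}
At a zero of $df/dx$, equations (\ref{sturm}) and (\ref{xw}) give $\tan x-x=P$. On $[0,3\pi/8]$ we have $\tan x-x\le1+\sqrt2-3\pi/8<5/4$. Hence $x>3\pi/8>7/6$. Now (\ref{cubic}) follows from
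\[
\Big(\frac76+P\Big)^3-3P-\frac{25}4P^2
=\Big(P-\frac53\Big)^2\Big(P+\frac7{12}\Big)+\frac P4-\frac7{216}>0 ,
\]
and (\ref{key}) is proved.

Consider the intervals $I_0=(x_{\min},\pi)$ and $I_n=(n\pi,(n+1)\pi)$ for $n\ge1$. On each of them $|f|$ is positive and tends to zero at both ends. By (\ref{sturm}) and (\ref{key}), every critical point of $|f|$ in $I_n$ is a non-degenerate maximum. Two maxima would enclose a minimum, so there is exactly one. We call it $x_n$ and put $\Theta_n=\Theta(x_n)$. Thus $x_n$ is the unique solution in $I_n$ of
\begin{equation}\label{xn}
w\cos x=\frac{dw}{dx}\sin x .
\end{equation}

\section{Caustics and number of images}\label{sec:images}

Let $\beta$ be the position angle of a ray in the observer's sky, measured about the radial direction. The lens map commutes with rotations about $\mathbf e_O$. In polar coordinates centred at $\mathbf e_O$ it therefore has, on each $I_n$, the form
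\begin{equation}\label{map}
(x,\beta)\mapsto\big(\Theta(x),\,\beta+\omega(x)\big)
\end{equation}
with a smooth twist angle $\omega$. For a source at an angle $\Theta_S\in(0,\pi)$ from $\mathbf e_O$, each solution of $\Theta(x)=\Theta_S$ gives exactly one image.

The Jacobian of (\ref{map}) is $d\Theta/dx$. It vanishes only at $x_n$, where it changes sign. Taking $\beta+\omega(x)$ as a new angular coordinate shows that the singularity there is a fold. Each circle $x=n\pi$ with $n\ge1$ is mapped to the single point $\mathbf e_O$. The radial ray is a regular point, because $\Theta\sim(b/l)\sin x_{\min}$ as $b\to0$.

Next we order the angles $\Theta_n$. By (\ref{chord}),
\begin{equation}\label{squeeze}
2\alpha\big((n+\tfrac12)\pi\big)\le\Theta_n\le2\alpha(x_n).
\end{equation}
Hence $\Theta_n\to2\alpha_{\rm ph}$ and $\sup_n\Theta_n\le2\sup\alpha<\pi$. If $\alpha$ increases up to $(n+\frac32)\pi$, then (\ref{squeeze}) gives $\Theta_n<\Theta_{n+1}$. If $\alpha$ decreases from $(n+\frac12)\pi$ on, it gives $\Theta_n>\Theta_{n+1}$. In Case B let $n_0$ be the least integer $n\ge0$ with $x_*\le(n+\frac12)\pi$. We have $n_0=0$ if both radii are large, because $x_*\le w\Psi/4$ at $q=Q(u_1)$, and this bound tends to $\pi/4$.

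In Case B we can also find the rate of convergence. By (\ref{gap}) and (\ref{ph}), $\xi=\sqrt{Q_{\rm ph}-Q}=2w_{\rm ph}|v|+O(v^2)$ is a smooth coordinate up to the photon sphere on the side considered. So $2|du|=\big(w_{\rm ph}^{-1}+\xi\,\gamma(\xi)\big)d\xi$, with $\gamma$ continuous on a small interval $[0,\xi_0]$. On each of the two legs of the ray, the part with $\xi\le\xi_0$ contributes to $\psi$ the amount
\[
\int_{\sqrt\varepsilon}^{\xi_0}\frac{w_{\rm ph}^{-1}+\xi\gamma(\xi)}{\sqrt{\xi^2-\varepsilon}}\,d\xi
=\frac{1}{w_{\rm ph}}\,\mathrm{arcosh}\frac{\xi_0}{\sqrt\varepsilon}
+\int_0^{\sqrt{\xi_0^2-\varepsilon}}\gamma\big(\sqrt{s^2+\varepsilon}\,\big)\,ds .
\]
The last integral and the contribution of the rest of the ray converge as $\varepsilon\to0$. This gives the logarithmic behaviour familiar from the strong deflection limit \cite{HPBrill}, in the form
\[
2x=w\psi=-\ln\varepsilon+\text{const}+o(1).
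\]
At $x_n$, for large $n$, we have $\cot x_n=1/(x_n+P)=O(\varepsilon)$ by (\ref{psiest}). Thus $x_n=(n+\frac12)\pi+O(\varepsilon)$, and $\varepsilon$ is asymptotic to a positive multiple of $e^{-2\pi n}$. Finally, $\sin(\Theta_n/2)=(w_{\rm ph}^2-\varepsilon)^{-1/2}\big(1+O(\varepsilon^2)\big)$, so the same holds for $\Theta_n-2\alpha_{\rm ph}$.

We have now established our main result.

\medskip
\noindent\textbf{Theorem.} {\itshape Let $m\ge0$ and $l\ne0$. Let the observer and the sphere of sources be at any two different radii outside the horizon, where $r_S=\infty$ is allowed. Put
\begin{equation}\label{Thetac}
\Theta_\infty=2\alpha_{\rm ph}
=2\arccos\Big[\frac2{\sqrt3}\sin\Big(\frac13\,\mathrm{arccot}\frac{m}{|l|}\Big)\Big].
\end{equation}
\begin{enumerate}
\item[(i)] The caustic consists of the point $\Theta=0$ and, for each order $n\ge0$, of exactly one circle $\Theta=\Theta_n$, which is a fold. A source at $\Theta=0$ is seen as one radial image and one Einstein ring for each number $n\ge1$ of full turns. No other source gives a ring.

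\item[(ii)] A source at $\Theta_S\in(0,\pi]$ has exactly two images of order $n$ if $\Theta_S<\Theta_n$, exactly one if $\Theta_S=\Theta_n$, and none if $\Theta_S>\Theta_n$. The total number of images is
\begin{equation}
\nu=2\,\#\{n:\Theta_n>\Theta_S\}+\#\{n:\Theta_n=\Theta_S\}.
\end{equation}

\item[(iii)] The $\Theta_n$ converge to $\Theta_\infty$, and $\sup_n\Theta_n<\pi$. Hence $\nu$ is infinite for $\Theta_S<\Theta_\infty$, finite for $\Theta_S>\Theta_\infty$, and zero in a neighbourhood of $\Theta_S=\pi$.

\item[(iv)] In Case A the $\Theta_n$ increase strictly, so $\nu=0$ for $\Theta_S\ge\Theta_\infty$. In Case B the $\Theta_n$ with $n<n_0$ increase strictly and those with $n\ge n_0$ decrease strictly. In this case $e^{2\pi n}(\Theta_n-\Theta_\infty)$ has a finite positive limit, so that
\begin{equation}
\nu=\frac1\pi\ln\frac1{\Theta_S-\Theta_\infty}+O(1)\qquad\text{as}\quad\Theta_S\downarrow\Theta_\infty .
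\end{equation}
\end{enumerate}}

The argument also covers the scattering problem, in which both ends of the ray are at infinity. Then $\psi=\Psi$, and $x$ ranges over $(\pi/2,\infty)$. There is no critical point in $(\pi/2,\pi)$, because $\tan x=x+P$ is impossible there. Each $I_n$ with $n\ge1$ contains exactly one. So there is no rainbow of order zero and exactly one of each higher order.

Finally, suppose that the Misner string is opaque and that the observer is off the polar axis. At most two circles of a given angular radius $\alpha$ pass through $\mathbf e_O$ and a given pole. For each $x$, therefore, only finitely many values of $\beta$ give a ray that meets the axis. On each circle $\Theta_S=\text{const}$ with $0<\Theta_S<\pi$, the count (ii) then remains valid for all but countably many sources.

\section{Discussion and conclusions}

The Gauss-Bonnet formula of \cite{HP} turns the sign of the optical curvature into statements about the deflection angle on a cone. We have shown that the formula holds for any number of turns on the common cover of the cones, and that the sharper estimates (\ref{est1}) and (\ref{est2}) determine all singularities of the lens map. The fold of order zero is the exact counterpart of the weak-field threshold in \cite{RN}. It is followed by an infinite sequence of folds, one per turn.

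The outcome differs qualitatively from the Schwarzschild case. There every source off the optical axis has infinitely many images, and sources on either half of the axis are seen as rings \cite{Perlick}. For any $l\ne0$, the rings of a source behind the black hole disappear, and a whole region of sources has only finitely many images. The boundary $\Theta_\infty$ of this region depends on $m/|l|$ alone and not on the distances. It tends to $\pi$ as $l\to0$ and equals $\arccos(-1/3)\approx109.5^\circ$ for $m=0$. The ratio $e^{-2\pi}$ with which the folds accumulate in Case B depends on no parameter at all.

The individual angles $\Theta_n$ are characterised by (\ref{xn}); we have not found them in closed form. Also, the estimates of Sec.~\ref{sec:est} use the explicit vacuum metric. We leave open whether there is still exactly one fold per turn for charged NUT black holes or for massive particles.

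\end{document}
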